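# The price of direct detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mecozzi and Shtaif showed that observing only the intensity of a band-limited field costs between zero and one bit per complex degree of freedom. We identify this cost for the Gaussian channel at high signal-to-noise ratio. It is a constant Δ, the exponent of the probability of guessing a Gaussian field from its intensity, and it lies strictly between zero and one bit. The formula survives small electronic noise, uniformly in the block length. Gaussian inputs are strictly suboptimal, and minimum-phase (Kramers–Kronig) inputs lose strictly more than one bit. For purely electronic noise, an explicit input reduces the gap between the high-SNR capacity bounds from 4.34 dB to 1.19 dB.

## 1. Model and results

Logarithms are natural, so one bit is $\log 2$. We use the periodic model of [1], with unit bandwidth and period $M=n+1$. A *field* is a vector $a\in\mathbb C^M$, identified with the waveform
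$$a(x)=M^{-1/2}\sum_{k=0}^{n}a_kz^k,\qquad z=e^{2\pi ix/M}.$$
Its samples $a(0),\dots,a(n)$ are a unitary transform of its coefficients. Its *intensity* is $f_a(x)=|a(x)|^2$. We write $\|a\|$ for the Euclidean norm of the coefficients, and $\|g\|_1$ for the mean of $|g|$ over a period. Let $\gamma=\mathcal{CN}(0,I_M)$.

At optical signal-to-noise ratio $S$, put $\sigma^2=1/(1+S)$. The channel is
$$Y=\sqrt{1-\sigma^2}\,X+\sigma N,\qquad Z=f_Y+\tau W,\qquad \mathbb E\|X\|^2\le M.$$
Here $N\sim\gamma$ is optical noise. The electronic noise $W$ is a real trigonometric polynomial of degree $n$ whose $2n+1$ equispaced samples are independent standard Gaussians. Define
$$C_M(S,\tau)=\frac1M\sup_X I(X;Z).$$
The channel of [1] is the case $\tau=0$. Coherent detection has capacity $\log(1+S)$.

### Previous results

Mecozzi and Shtaif [1] proved that, in the limit $M\to\infty$,
$$\log(1+S)-\log2\le C_M(S,0)\le\log(1+S).\tag{1}$$
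Tasbihi and Kschischang [2] extended these bounds to time-limited signals. Rates of particular modulation formats have been computed numerically [3]. To my knowledge, it was not known whether either side of (1) is sharp at high SNR. Nor was the best rate known for the *minimum-phase* fields used with the Kramers–Kronig receiver [4], that is, fields with no zero in $|z|<1$.

The case $S=\infty$, $\tau>0$ is the band-limited optical intensity channel. Its input is any nonnegative waveform with mean at most 1 and spectrum in $[-1,1]$. Zhou and Zhang [5] bounded its capacity per unit time on the real line by
$$\log\Big(1+\frac1{2\pi e\tau^2}\Big)\le C_{\rm int}(\tau)\le\log\frac{e}{2\pi\tau^2}+o(1)\qquad(\tau\to0).\tag{2}$$
The gap is 4.34 dB of optical power. Their pulse-amplitude method was refined in [6], a study of peak-to-average constraints. I know of no improvement of (2) under the average constraint alone.

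### New results

Let $p_M$ be the largest probability with which $A\sim\gamma$ can be guessed from $f_A$, up to a constant phase. Put $\Delta_M=-M^{-1}\log p_M$. Formula (5) below expresses $p_M$ as an integral.

**Theorem 1 (high-SNR capacity).** The limit $\Delta=\lim_M\Delta_M$ exists, and $0<\Delta<\log2$. For every $\varepsilon>0$ and every sufficiently large $S$, there are $\tau_0>0$ and $M_0$ such that
$$\big|C_M(S,\tau)-\log(1+S)+\Delta\big|\le\varepsilon\qquad\text{for all }M\ge M_0,\ 0\le\tau\le\tau_0 .$$

Let $M\Gamma_M$ be the conditional entropy of $A\sim\gamma$, modulo constant phase, given $f_A$.

**Theorem 2 (the standard inputs are suboptimal).** There is an absolute constant $c>0$ with the following properties.

1. For large $M$, $\ \Delta+c\le\Gamma_M\le\log2-c$. Also $\Gamma_M\ge n/(2M)$, which tends to about $0.72$ bit.
2. At every $S$, the Gaussian input achieves rate at least $\log(1+S)-\Gamma_M-o(1)$ as $M\to\infty$. Thus the lower bound in (1) is never tight. The Gaussian rate exceeds $\log(1+S)-\Gamma_M$ by at most $o(1)$ as $M\to\infty$ and then $S\to\infty$.
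3. In the same double limit, the best rate with minimum-phase inputs at $\tau=0$ lies between $\log(1+S)-2\log2-o(1)$ and $\log(1+S)-\log2-c$. The upper bound holds even with coherent detection.

**Theorem 3 (electronic noise only).** For every $\tau>0$, both $\liminf_M C_M(\infty,\tau)$ and $C_{\rm int}(\tau)$ are at least
$$\log\Big(1+\frac1{4\tau^2}\Big).$$

At high SNR this improves (2) by 2.09 bits and leaves a gap of 1.19 dB.

The starting point is that the $2^n$ fields with a given intensity occupy unequal volumes in signal space. Their weights form an antiferromagnetic Ising model. An optimal transmitter uses its ground state, whereas the minimum-phase field has the highest energy. The main difficulty is that the block length tends to infinity before the noise tends to zero. We therefore need stability estimates for phase retrieval that are uniform in $M$.

## 2. Preliminaries

Write $D(A)$ for the relative entropy of the law of $A$ with respect to $\gamma$. Thus
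$$D(A)=M\log\pi+\mathbb E\|A\|^2-h(A).$$
Call a random field $A$ **regular** if $D(A)\le2M$.

The symbol $\omega(t)$ denotes a nondecreasing function that tends to 0 with $t$. It may change from line to line, but it never depends on $M$ or on the distributions involved. The function $\omega_\varepsilon$ may also depend on $\varepsilon$. Constants $C$ are absolute unless subscripted.

We use two standard facts.

* The *entropy inequality*: $\mathbb E_PF\le D(P\|Q)+\log\mathbb E_Qe^F$. In particular, $\mathbb E\|A\|^2\le CM$ for regular $A$.
* *Sparse correction*: suppose a guess for an array of length $L$ over a fixed finite alphabet has at most $tL$ wrong entries on average. Then the array of corrections has entropy at most $\omega(t)L$. This follows from subadditivity and concavity of entropy.

### The posterior law of the zeros

Extend fields analytically to the cylinder $\mathbb C/M\mathbb Z$. Almost every field has $n$ zeros there,
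$$\zeta_j=x_j+is_jy_j,\qquad y_j>0,\quad s_j=\pm1,$$
with distinct *folded zeros* $u_j=x_j+iy_j$. Knowing $f_a$ is equivalent to knowing $\|a\|$ and the folded zeros. The signs $s=(s_j)$ then determine $a$ up to constant phase [1, 7]. Minimum phase means that all signs are $-1$.

Put $z_j=e^{2\pi i\zeta_j/M}$ and $\Phi(z)=\prod_j(z-z_j)$. The map from the leading coefficient and the roots to the coefficients has real Jacobian $|a_n|^{2n}\prod_{j<k}|z_j-z_k|^2$. Integrating out $a_n$ gives the classical density [8] of the randomly ordered roots under $\gamma$:
$$\pi^{-n}\,\|\Phi\|^{-2M}\prod_{j<k}|z_j-z_k|^2 .\tag{3}$$
The roots are independent of $\|a\|$.

In the coordinates $\zeta_j$, this density is proportional to
$$\Big(\|\Phi\|^2\Big/\prod_j|z_j|\Big)^{-M}\prod_{j<k}\Big|\sin\frac{\pi(\zeta_j-\zeta_k)}M\Big|^2 .$$
The first factor does not depend on the signs. Hence the law of $s$ given $f$, under $\gamma$, is
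$$\mu_f(s)\propto e^{-U(s)},\qquad U(s)=\sum_{j<k}G_{jk}s_js_k,\qquad G_{jk}=G(u_j,u_k),\tag{4}$$
where
$$G(u,v)=\log\left|\frac{\sin(\pi(u-\bar v)/M)}{\sin(\pi(u-v)/M)}\right|>0$$
is the Green function of the upper half-cylinder.

Let $m(f)=\max_s\mu_f(s)$. Then $p_M=\mathbb E_\gamma m(f)\ge2^{-n}$. Explicitly, with $\mathbb D$ the unit disc,
$$p_M=\frac1{\pi^n}\int_{\mathbb D^n}\frac{\prod_{j<k}|z_j-z_k|^2}{\|\Phi\|^{2M}}\ \max_{I\subset\{1,\dots,n\}}\prod_{j\in I,\,k\notin I}\left|\frac{1-z_j\bar z_k}{z_j-z_k}\right|^2d^{2n}z.\tag{5}$$

Let $P_f$ and $\gamma_f$ be the laws of the intensity under $A$ and under $\gamma$. If $D(A)<\infty$, the chain rule gives
$$D(A)\ge D(P_f\|\gamma_f)-\mathbb E\log\mu_f(s)-H(s\mid f),\tag{6}$$
with equality when the law of $A$ is invariant under constant phase rotations. Since $\mu_f(s)\le m(f)$, the entropy inequality yields
$$D(A)+H(s\mid f_A)\ge M\Delta_M.\tag{7}$$

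Equality holds for the following field $A^*$. Draw $f$ from $m(f)\gamma_f/p_M$, take a minimizer $s^*(f)$ of $U$, and use a uniform phase. Then
$$D(A^*)=M\Delta_M,\qquad \mathbb E\|A^*\|^2=M.$$
The second identity holds because $m(f)$ depends only on the folded zeros.

### Two information bounds

For every admissible input,
$$I(X;Y)=h(Y)-M\log(\pi e\sigma^2)\le M\log(1+S)-D(Y).\tag{8}$$
With $s$ the sign vector of $Y$, we have $I(X;f_Y)\le I(X;Y)-I(X;s\mid f_Y)$. Therefore
$$I(X;f_Y)\le M\log(1+S)-D(Y)-H(s\mid f_Y)+H(s\mid f_Y,X).\tag{9}$$

Conversely, let $\mathbb E\|X\|^2=M$. Suppose that $Z$ and a discrete variable $V$ determine a field $\hat Y$ with $\mathbb E\|\hat Y-Y\|^2\le tM$. Then $\sqrt{1-\sigma^2}\,\hat Y$ estimates $X$ with mean square error at most $(\sigma+\sqrt t)^2M$. The Gaussian maximum-entropy bound gives
$$I(X;Z)\ge-2M\log(\sigma+\sqrt t)-D(X)-H(V\mid Z).\tag{10}$$

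For $\tau=0$, let $V$ consist of $s$ and the constant phase quantized to $M$ levels (a similar quantization is used in [2]). Then, at fixed $S$,
$$I(X;f_Y)\ge M\log(1+S)-D(X)-H(s\mid f_Y)-o(M).\tag{11}$$

Finally, the channel from $X$ to $Y$ preserves $\gamma$, so $D(Y)\le D(X)$. Also $\mathbb E\|Y-X\|^2\le2\sigma^2M$.

## 3. The zeros of a regular field

For $0<r<1$, call a zero $\zeta_j$ **$r$-good** if
$$r\le y_j\le1/r\quad\text{and}\quad |u_j-u_k|\ge r\ \text{ for all }k\ne j.$$
Otherwise call it $r$-bad.

**Lemma 1.** A regular field has on average at most $\omega(r)M$ zeros that are $r$-bad. For a fixed square grid of mesh $1/\ell$, $\ell\in\mathbb N$, on average at most $\omega_\ell(\rho)M$ folded zeros lie within $\rho$ of a grid line.

*Proof.* We first bound the number of distant zeros. Fix $y\ge1$ and put $q=\lceil M/\sqrt y\rceil$. Under $\gamma$, the vector $(A(x+lM/q+iy))_{l<q}$ has covariance at least $vI$, where
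$$v=(q/M)\,e^{-4\pi(q-1)y/M}.$$
Indeed, the first $q$ coefficients alone contribute this much. The vector is thus a sum of independent $\mathcal{CN}(0,v)$ coordinates and an independent shift. So the product of the reciprocal moduli of its coordinates has mean at most $(\pi/v)^{q/2}$.

Let $J(y)$ be the mean over $x$ of $\log|A(x+iy)|$. For regular $A$, the entropy inequality gives
$$-\mathbb EJ(y)\le 2M/q+\tfrac12\log(\pi/v)\le C\sqrt y .$$
Also $\mathbb EJ(0)\le C$. By Jensen's formula,
$$J(0)-J(y)\ge\frac{2\pi y}{M}\,\#\{j:\operatorname{Im}\zeta_j>y\}.$$
Reversing the coefficients treats the lower half-cylinder. Hence $\mathbb E\#\{j:y_j>y\}\le CM/\sqrt y$, and so
$$\mathbb E\sum_j\log(1+y_j)\le CM.\tag{12}$$

The inequalities of Hadamard and Landau give
$$\prod_{j<k}|z_j-z_k|^2\le n^n\prod_j\max(1,|z_j|)^{2n-2},\qquad\|\Phi\|\ge\prod_j\max(1,|z_j|).$$
Since $d^2z=(2\pi/M)^2|z|^2\,dx\,dy$, the density (3) is at most $(4\pi/M)^n$ in the coordinates $\zeta_j$. Consider the probability measure
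$$\lambda=\frac{dx\,dy}{2M(1+|y|)^2}$$
on the cylinder. The density of the Gaussian zeros relative to $\lambda^{\otimes n}$ is at most $(8\pi)^n\prod_j(1+y_j)^2$. By (12) and data processing, the randomly ordered zeros of $A$ have relative entropy at most $CM$ with respect to $\lambda^{\otimes n}$.

Suppose each event $E_j$ depends on $\zeta_1,\dots,\zeta_j$. Suppose also that under $\lambda^{\otimes n}$ it has conditional probability at most $\theta<1$, given the earlier points. The number $K$ of events that occur then satisfies $\mathbb E_{\lambda^{\otimes n}}\theta^{-K}\le2^n$. By the entropy inequality,
$$\mathbb EK\le CM/\log(1/\theta).\tag{13}$$

Apply (13) to the event $y_j\notin[r,1/r]$, with $\theta=2r$. Apply it to the event that $u_j$ is within $r$ of an earlier folded zero, with $\theta=\pi r^2$, and again with the order reversed. This proves the first claim. For the second, the $\lambda$-measure of the $\rho$-neighbourhood of the grid tends to 0 with $\rho$, uniformly in $M$. ∎

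**Lemma 2.** For every configuration of zeros and every index $k$,
$$\sum_{j\ne k,\ j\ r\text{-good}}G_{jk}\le B(r):=16/r^4 .$$

*Proof.* The discs of radius $r/2$ about these $u_j$ are disjoint, avoid $u_k$, and lie in $0<y<2/r$. Jensen's formula gives
$$\int_0^MG(x+iy,u_k)\,dx=2\pi\min(y,y_k).$$
By the mean value property, the sum is at most $\frac4{\pi r^2}\int_0^{2/r}2\pi y\,dy=16/r^4$. ∎

## 4. Stability, uniformly in the block length

For two lists of $n$ points on the cylinder, put
$$d(w,\zeta)=\frac1M\min_{\pi}\sum_j\min\big(1,|w_{\pi(j)}-\zeta_j|\big),$$
where $\pi$ ranges over permutations. In the next lemma, all random objects may have any joint law with $A$.

**Lemma 3.** Let $A$ be regular, with zeros $\zeta$ and folded zeros $u$, and let $t\ge1/M$.

**(a)** Suppose $\mathbb E\|\hat A-A\|^2\le tM$. Let $w$ list the zeros of $\hat A$, padded with real points if necessary. Then $\mathbb E\,d(w,\zeta)\le\omega(t)$.

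**(b)** Suppose $Z$ is a random function with $\mathbb E\|Z-f_A\|_1\le t$. Then $Z$ determines a list $v$ in the closed upper half-cylinder with $\mathbb E\,d(v,u)\le\omega(t)$.

**(c)** Suppose $\mathbb E\,d(w,\zeta)\le t$ and $\mathbb E\,d(v,u)\le t$. There is a discrete $V$ with $H(V)\le\omega(t)M$ such that $(v,w,V)$ determines a list $w'$ with $d(w',\zeta)\le d(v,u)$.

**(d)** Suppose $\mathbb E\,d(w,\zeta)\le t$ and $\mathbb E\|Z-f_A\|_1\le t$. There is a discrete $V$ with $H(V)\le\omega(t)M$ such that $(w,Z,V)$ determines a field $\hat A$ with $\mathbb E\|\hat A-A\|^2\le\omega(t)M$.

*Proof.* A trigonometric polynomial $g$ with frequencies in $[-1,1]$ satisfies $\|g(\cdot+iy)\|_1\le e^{2\pi|y|}\|g\|_1$. Subharmonicity of $|g|$ therefore gives
$$\frac1M\sum_{k=0}^{n}\ \sup_{|\zeta-k|\le2R}|g(\zeta)|\le C_R\|g\|_1.\tag{14}$$

**(a), (b).** In case (a), put $g=A$ and $\tilde g=\hat A$.

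In case (b), choose a field $\tilde a$, as a function of $Z$, that minimizes $\|Z-f_{\tilde a}\|_1$ to within $t$. Then $\mathbb E\|f_{\tilde a}-f_A\|_1\le3t$. Put $g=f_A$ and $\tilde g=f_{\tilde a}$, continued analytically by $f_a(\zeta)=a(\zeta)\overline{a(\bar\zeta)}$. The zeros of $g$ in the upper half-cylinder are the $u_j$. Let $v$ list those of $\tilde g$, of which there are at most $n$, padded with real points. In either case, use a list of real points if $\tilde g\equiv0$.

Fix $r$, $\rho<r/2$, $R=1+1/r$ and $\eta>0$. There is $\theta=\theta(R,\rho,\eta)>0$ with the following property. Suppose that
$$|g(k)|\ge\eta,\qquad\text{and}\qquad |g|\le1/\eta,\ \ |g-\tilde g|\le\theta\ \text{ on }|\zeta-k|\le2R.$$
Then every zero of $g$ in $|\zeta-k|\le R$ has a zero of $\tilde g$ within $\rho$. Otherwise, by Montel's theorem, counterexamples with $\theta\to0$ would converge along a subsequence to a common nonzero limit, contradicting Hurwitz's theorem.

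The expected fraction of integers $k$ at which these hypotheses fail is at most
$$C/\log(1/\eta)+C_R\,\eta+C_R(t+\sqrt t)/\theta .$$
The first term follows from the argument for (13), applied to the samples $A(k)$, which are independent under $\gamma$. The other two follow from (14) and Markov's inequality.

Every $r$-good zero is within $R$ of an integer, and each integer is within $R$ of at most $C_r$ good zeros. Since $\rho<r/2$, distinct good zeros are matched to distinct zeros of $\tilde g$. So the expected distance $d$ is at most $\rho+\omega(r)$ plus $C_r$ times the displayed fraction. Choose $r,\rho,\eta,t$ small in that order.

**(c).** Index $v_j$ and $w_j$ by optimal matchings with $u_j$ and $\zeta_j$. For each $v_j$, find the $w_k$ whose folding is nearest to it, and guess that $s_j$ is the sign of $\operatorname{Im}w_k$. This rule does not use the indexing.

Suppose $j$ is $r$-good and $|v_j-u_j|,|w_j-\zeta_j|<r/6$. The folding of the selected $w_k$ is then at distance less than $r/2$ from $u_j$. If $k=j$, the guess is right. If not, then $|w_k-\zeta_k|>r/2$, and this $k$ arises for only one such $j$.

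The expected number of wrong guesses is therefore at most $(\omega(r)+14t/r)M$. Take $r=\sqrt t$ and let $V$ be the corrections. Let $w_j'$ be $v_j$ or $\bar v_j$, according to $s_j$.

**(d).** With $\tilde a$ as in (b), inequality (14) controls the moduli:
$$\mathbb E\sum_k\big(|\tilde a(k)|-|A(k)|\big)^2\le\mathbb E\sum_k|f_{\tilde a}(k)-f_A(k)|\le CtM.$$

Let $\varphi$ be the continuous argument of $A$ on $[0,M]$ with $\varphi(0)\in[0,2\pi)$. Then
$$\varphi'(x)=\frac\pi M\sum_j\big(1+s_jP(u_j,x)\big),$$
where $P(u,x)$ is the Poisson kernel, normalized to have mean 1 in $x$. Define $\psi$ by the same formula from the list $w$, giving real points sign 0.

Each matched pair contributes at most $2\pi$ to $\int_0^M|\varphi'-\psi|$. By Harnack's inequality, an $r$-good zero matched within $\rho\le r/2$ contributes at most $C\rho/r$. Hence $\mathbb E\int_0^M|\varphi'-\psi|\le\eta^2M$ for some $\eta=\omega(t)$, and we may take $\eta\ge t$.

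Put $e_k=\varphi(k)-\int_0^k\psi$ and $q_k=\lfloor e_k/\eta+\xi\rfloor$. Averaging over $\xi\in[0,1]$ shows that, for some fixed $\xi$,
$$\mathbb E\sum_k|q_{k+1}-q_k|\le\eta M.$$
Let $V=(q_k)$. Its integer increments have average absolute mean $O(\eta)$, so
$$H(V)\le\log(2\pi/\eta+2)+\omega(\eta)M\le\omega(t)M,$$
where we used $\eta\ge t\ge1/M$. From $V$ and $\psi$ we know every $\varphi(k)$ to within $\eta$. Combine these phases with the moduli $|\tilde a(k)|$ to define the samples of $\hat A$. ∎

Combining (a) with the case $v=u$ of (c) shows that, for regular $A$ and $t\ge1/M$,
$$\mathbb E\|\hat A-A\|^2\le tM\quad\Longrightarrow\quad H(s\mid f_A,\hat A)\le\omega(t)M.\tag{15}$$

## 5. A stable, nearly optimal input

The ground state $s^*(f)$ might change drastically under a small perturbation of $f$. We replace it by an approximate ground state that depends only on coarse information.

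**Proposition 4.** For each $\varepsilon\in(0,1)$ and each $M$, there is an input $X$ with the following properties.

* Its law is invariant under constant phase rotations and integer time shifts.
* $\mathbb E\|X\|^2=M$ and $D(X)\le M(\Delta_M+\varepsilon)$.
* Suppose $t\ge1/M$ and $\mathbb E\|Z-f_X\|_1\le t$. Then there are a discrete $V$ and an estimate $\hat X(Z,V)$ with
$$H(V)\le(\varepsilon+\omega_\varepsilon(t))M,\qquad\mathbb E\|\hat X-X\|^2\le\omega_\varepsilon(t)M.$$

*Proof.* **Construction.** Start from $A^*$, which is regular. We choose $r>r'>0$ and a mesh $\delta=1/\ell\le r'/10$, in that order, depending only on $\varepsilon$.

Call the $r$-good zeros *free*. Label every other zero by its sign and by whether it is $r'$-good. By Lemma 1 and sparse correction, we can choose $r$ so that the list of labels, in any order, has entropy at most $\varepsilon M$.

Let $\Lambda$ be the following array, indexed by the grid cells meeting $0\le y\le1/r'$. A cell containing an $r'$-good folded zero is marked "free" if that zero is free, and is marked with its sign otherwise. All other cells are marked "empty". There are at most $C_\varepsilon M$ cells.

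Let $U_1$ be the part of the sum (4) over pairs containing a free zero. Then $U-U_1$ does not depend on the free signs. Obtain $\hat U$ from $U_1$ by deleting the pairs that contain an $r'$-bad zero and moving the remaining zeros to the centres of their cells.

By Harnack's inequality in each variable, the move multiplies each $G_{jk}$ by $1+O(\delta/r')$. Lemma 2 therefore gives
$$\max_s|U_1(s)-\hat U(s)|\le B(r)\big(\#\{r'\text{-bad zeros}\}+CM\delta/r'\big).$$
Choose $r'$, and then $\delta$, so that the right side has mean at most $\varepsilon M/2$.

As a function of the free signs, $\hat U$ is determined by $\Lambda$. Replace the free signs of $s^*$ by a minimizer of $\hat U$, chosen as a function of $\Lambda$. Call the result $\hat s$. Then $\mathbb E[U(\hat s)-U(s^*)]\le\varepsilon M$.

Let $X$ have the intensity of $A^*$, signs $\hat s$, and a uniform phase. Since $\hat s$ is a function of $f$, the equality case of (6) gives
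$$D(X)=D(A^*)+\mathbb E[U(\hat s)-U(s^*)]\le M(\Delta_M+\varepsilon).$$
In particular, $X$ is regular.

**Recovery.** Lemma 3(b) gives a list $v$ with $\mathbb E\,d(v,u)\le\omega(t)$. Match it optimally to $u$. The variable $V$ has four parts.

1. For each point of $v$, give the label of its partner. This costs at most $\varepsilon M$.
2. Use the labelled points to guess $\Lambda$. A point lies in a different cell from its partner only if they are at least $\rho$ apart, or the partner is within $\rho$ of a grid line. By Lemma 1, with $\rho\to0$ slowly as $t\to0$, the guess has on average at most $\omega_\varepsilon(t)M$ wrong entries. Correcting them costs $\omega_\varepsilon(t)M$.
3. From $\Lambda$, compute the sign assigned to each free cell. Together with part 1, this gives the correct sign for every point of $v$ in the same cell as its partner. Correcting the rest costs $\omega_\varepsilon(t)M$.
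4. We now have a list within mean distance $\omega(t)$ of the zeros of $X$. Apply Lemma 3(d).

Finally, shift $X$ by a uniformly random integer time and append the shift to $V$. By convexity this does not increase $D(X)$. It costs $\log M\le\omega(t)M$. ∎

## 6. The capacity formula

### Converse

It suffices to take $\tau=0$. If $Y$ is not regular, (8) bounds the rate by $\log(1+S)-2$. If $Y$ is regular and $M\ge\sigma^{-2}$, then (15) gives $H(s\mid f_Y,X)\le\omega(\sigma)M$. By (7) and (9), in both cases,
$$C_M(S,\tau)\le\log(1+S)-\Delta_M+\omega(\sigma).\tag{16}$$

### Achievability

Use the input of Proposition 4. Then $Y$ is regular. Put $t=\max(\tau,1/M)$ and assume $t\le\sigma$. We have
$$\mathbb E\|Z-f_Y\|_1\le t,\qquad \mathbb E\|Z-f_X\|_1\le4\sigma.$$

At entropy cost $(\varepsilon+\omega_\varepsilon(\sigma))M$, Proposition 4 estimates $X$, and hence $Y$, with mean square error $\omega_\varepsilon(\sigma)M$. We refine this estimate by applying Lemma 3 to $Y$.

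* Part (a) locates the zeros of $Y$ to within mean distance $\omega_\varepsilon(\sigma)$.
* Part (b) locates its folded zeros to within mean distance $\omega(t)$.
* Part (c) attaches signs to the second list, at cost $\omega_\varepsilon(\sigma)M$.
* Part (d) then gives $\hat Y$ with mean square error $\omega(t)M$, at cost $\omega(t)M$.

By (10),
$$C_M(S,\tau)\ge-2\log\big(\sigma+\omega(t)\big)-\Delta_M-2\varepsilon-\omega_\varepsilon(\sigma).\tag{17}$$
Choose $\varepsilon$, then $\sigma$, then $t$ small. Inequalities (16) and (17) give the formula of Theorem 1 with $\Delta_M$ in place of $\Delta$.

### Convergence of $\Delta_M$

We build a field of large dimension $L$ from independent blocks of dimension $M$. Fix small $\varepsilon,\sigma,\beta>0$, and let $X$ be as in Proposition 4. By its invariance properties, its coefficients are centred and uncorrelated.

Put $k=\lfloor L/((1+2\beta)M)\rfloor$ and $T=kM$. Concatenate one period from each of $k$ independent copies of $X$, obtaining a function $g$ on $\mathbb R/T\mathbb Z$. Its Fourier coefficient at a frequency $\xi\in T^{-1}\mathbb Z$ outside $[0,1]$ satisfies
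$$\mathbb E|\hat g(\xi)|^2=\frac{k}{T^2}\sum_j\frac{\mathbb E|X_j|^2}M\Big|\int_0^Me^{2\pi i(j/M-\xi)x}dx\Big|^2\le\frac1{\pi^2TM\operatorname{dist}(\xi,[0,1])^2}.$$

Project $g$ onto the $L$ consecutive frequencies starting at $-\lfloor\beta T\rfloor/T$. Every discarded frequency is at distance at least $\beta$ from $[0,1]$. For $\beta T\ge1$, the expected discarded power is therefore at most $1/(\beta M)$. Take $M$ so large that $1/(\beta M)\le\varepsilon\sigma^2$.

After a frequency shift and a rescaling of time, the projection is a field $X'\in\mathbb C^L$ with $\mathbb E\|X'\|^2\le L$. Put
$$A=\sqrt{1-\sigma^2}X'+\sigma N,\qquad N\sim\mathcal{CN}(0,I_L).$$

*Bound on $D(A)$.* Undoing the shift and rescaling, $\sqrt{1-\sigma^2}A$ estimates $g$ with mean error power at most $(1+\varepsilon)\sigma^2$. Projecting within each block estimates the $T$ block coefficients at least as well. Hence
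$$h(A)-L\log(\pi e\sigma^2)=I(g;A)\ge-kD(X)-T\log\big((1+\varepsilon)\sigma^2\big).$$
It follows that
$$D(A)\le kD(X)+(L-T)\log\sigma^{-2}+\varepsilon T\le L(\Delta_M+3\varepsilon).$$
The last step holds if $\beta$ is small in terms of $\varepsilon,\sigma$ and $L$ is large, because $L-T\le2\beta L+M$. In particular, $A$ is regular.

*Bound on $H(s\mid f_A)$.* Restricted to a block, the rescaled $f_A$ approximates that block's intensity with expected $\|\cdot\|_1$-error at most $C\sigma$. This holds on average over blocks by Cauchy–Schwarz, and for each block by cyclic symmetry.

Apply Proposition 4 in every block. At total entropy cost $(\varepsilon+\omega_\varepsilon(\sigma))L$, we obtain an estimate of $g$, and hence of $A$, with mean error power $\omega_\varepsilon(\sigma)$. By (15),
$$H(s\mid f_A)\le(\varepsilon+\omega_\varepsilon(\sigma))L.$$

Now (7) gives $\Delta_L\le\Delta_M+4\varepsilon+\omega_\varepsilon(\sigma)$ for every large $M$ and all $L$ large in terms of $M$. Let $\sigma\to0$ and then $\varepsilon\to0$. We obtain $\limsup\Delta_L\le\liminf\Delta_M$, so $\Delta$ exists.

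## 7. Strict inequalities and Gaussian inputs

**Lemma 5.** There are absolute constants $r_0,g_0,c_0>0$ with the following property. If $M\ge8$ and $A$ is regular, then with probability at least $1/2$ both of these statements hold.

**(i)** There are at least $M/4$ pairs of $r_0$-good zeros with $G_{jk}\ge g_0$, and each zero belongs to at most two of these pairs.

**(ii)** $c_0M\le-\log m(f)\le H(\mu_f)-c_0M\le n\log2-2c_0M$.

*Proof.* By Lemma 1, choose $r_0$ so that with probability at least $1/2$ there are at least $3M/4$ zeros that are $r_0$-good. Fix such an intensity, and put $b=4B(r_0)$. By Lemma 2, the set
$$\mathcal J=\Big\{j\text{ good}:\sum_{k\ne j}G_{jk}\le b\Big\}$$
has at least $M/2$ elements.

Order $\mathcal J$ cyclically by real part. At least $M/4$ indices $j$ have their successor $j'$ within horizontal distance 4. By the Schwarz–Pick lemma, $G(u,v)$ dominates the half-plane Green function
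$$\tfrac12\log\big(1+4\operatorname{Im}u\operatorname{Im}v/|u-v|^2\big).$$
So $G_{jj'}\ge g_0>0$ for these pairs. This proves (i).

For (ii), let $s\sim\mu_f$ and $F_j=\sum_{k\ne j}G_{jk}s_k$. Given the other signs, $s_j$ has mean $-\tanh F_j$. If $j\in\mathcal J$, each of its values has conditional probability at least $\theta=1/(1+e^{2b})$. Hence $m(f)\le(1-\theta)^{M/2}$, which is the first inequality.

For each pair $(j,j')$ above, whatever the other signs are, one value of $s_{j'}$ makes $|F_j|\ge g_0$. Thus
$$\mu_f(|F_j|\ge g_0)\ge\theta,\qquad\mu_f(s_jF_j\ge g_0)\ge\theta^2.\tag{18}$$

Let $\mathcal W=\{j\in\mathcal J:s_jF_j\ge g_0\}$. Flipping a set $I$ of signs changes $U$ by
$$-2\sum_{j\in I}s_jF_j+4\sum_{j<k;\ j,k\in I}G_{jk}s_js_k .$$
Put each element of $\mathcal W$ in $I$ independently with probability $q=g_0/(2b)$. The mean change is at most
$$(-2qg_0+2q^2b)|\mathcal W|=-g_0^2|\mathcal W|/(2b).$$
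By (18),
$$H(\mu_f)+\log m(f)=\mathbb E_{\mu_f}U-\min U\ge g_0^2\theta^2M/(8b).$$
This is the second inequality.

Finally, let $\Psi=\sum_{j\in\mathcal J}s_jF_j$. By (18),
$$-\mathbb E_{\mu_f}\Psi=\sum_{j\in\mathcal J}\mathbb E_{\mu_f}[F_j\tanh F_j]\ge\kappa M,\qquad\kappa=\tfrac14\theta g_0\tanh g_0 .$$
Fix the signs outside $\mathcal J$. Under uniform signs on $\mathcal J$, the variable $\Psi$ has mean zero, and one flip changes it by at most $4b$. The bounded-differences inequality [9] gives $\log\mathbb E_{\rm unif}e^{-t\Psi}\le2t^2b^2M$.

Apply the entropy inequality conditionally on the outside signs, and average. This gives
$$n\log2-H(\mu_f)\ge\sup_{t>0}(t\kappa-2t^2b^2)M=\kappa^2M/(8b^2).$$
Take $c_0$ to be the smallest of the three constants. ∎

Apply Lemma 5 to $A^*$. By (6), $M\Delta_M\ge-\mathbb E\log m(f_{A^*})\ge c_0M/2$. So $\Delta>0$.

Next apply it to $A\sim\gamma$. We always have $-\log m(f)\le H(\mu_f)\le n\log2$. Moreover, $M\Delta_M\le-\mathbb E_\gamma\log m(f)$ and $M\Gamma_M=\mathbb E_\gamma H(\mu_f)$. Hence
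$$\Delta_M+c_0/2\le\Gamma_M\le\log2-c_0/2 .$$
**This completes the proof of Theorem 1.**

Theorem 2(2) follows from (9), (11) and (15), since $X\sim\gamma$ implies $Y\sim\gamma$.

### The bound $\Gamma_M\ge n/(2M)$

Choose a zero of $A\sim\gamma$ uniformly at random. Let $s_1$ be its sign and $w\in\mathbb D$ its folded position in the variable $z$. According to the sign, write
$$\sum_k A_kz^k=(z-w)Q(z)\quad\text{or}\quad(1-\bar wz)Q(z).$$
Since conditioning reduces entropy, $M\Gamma_M\ge nH(s_1\mid w,Q)$.

Given $w$, the change of variables shows that $(s_1,Q)$ has density proportional to
$$|\xi_{s_1}|^2e^{-\|(z-w)Q\|^2},\qquad\xi_+=Q(w),\quad\xi_-=\bar w^{\,n-1}Q(1/\bar w).$$
Under the Gaussian weight alone, $\xi_\pm$ are jointly circular Gaussian. Their variances are equal, because the weight is invariant under conjugate reversal of $Q$. Normalize both variances to 1.

Then $R=|\xi_+|^2+|\xi_-|^2$ has the law of $(1+\kappa)E_1+(1-\kappa)E_2$ for some $\kappa\in[0,1]$, with $E_1,E_2$ independent unit exponentials. The conditional entropy at this $w$ is
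$$\tfrac12\,\mathbb E\sum_\pm|\xi_\pm|^2\log\frac R{|\xi_\pm|^2}=\tfrac12\,\mathbb E[R\log R]-\mathbb E[E_1\log E_1].$$
This is convex and even in $\kappa$, so it is smallest at $\kappa=0$. There it equals
$$\int_0^\infty(t^2/2-t)e^{-t}\log t\,dt=\tfrac12 .$$
This completes Theorem 2(1).

## 8. Minimum-phase inputs and electronic noise

### The upper bound in Theorem 2(3)

Let $X$ be minimum phase and $M\ge\sigma^{-2}$. By (8), we may assume that $Y$ is regular. Let $n_+$ be the number of positive signs of $Y$.

Apply Lemma 3(a) with $\hat A=X$. The resulting list lies in the closed lower half-cylinder, at distance at least $r$ from every $r$-good zero of $Y$ with positive sign. Lemma 1 and sparse correction therefore give
$$\mathbb En_+\le\omega(\sigma)M,\qquad H(s\mid f_Y)\le\omega(\sigma)M.\tag{19}$$

Fix $r\le r_0$, and let $I$ be the set of $r$-good zeros with sign $-1$. Sum $e^{U(s)-U(s')}$ over the vectors $s'$ that agree with $s$ outside $I$. Jensen's inequality and Lemma 2 give
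$$-\log\mu_f(s)\ge|I|\log2+\sum_{\{j,k\}\cap I\ne\emptyset}G_{jk}s_js_k\ge|I|\log2+\sum_{\{j,k\}\subset I}G_{jk}-B(r)n_+ .$$
By Lemma 5(i), the last sum has mean at least $g_0(M/8-2\,\mathbb En_+)$. Using (6) and (19),
$$D(Y)\ge n\log2+M\big(g_0/8-\omega(r)-C_r\,\omega(\sigma)\big).$$
Choose $r$ and then $\sigma$ small, and apply (8). This proves the upper bound, including for coherent detection.

### Schur coordinates

For a polynomial $P$ of degree at most $k$, write $P^\#(z)=z^k\overline{P(1/\bar z)}$. Define
$$\Phi_0=1,\qquad\Phi_k=\Phi_{k-1}+\alpha_k\Phi_{k-1}^\#\qquad(1\le k\le n),$$
where $\#$ is taken at degree $k$. By the classical Schur–Szegő parametrization [10], the map $(\alpha_k)\mapsto\Phi_n$ is a bijection from $\mathbb D^n$ onto the polynomials of degree at most $n$ with constant term 1 and no zero in $|z|\le1$.

**Lemma 6.** The real Jacobian of $\alpha\mapsto\Phi_n$ is $\prod_k(1-|\alpha_k|^2)^{k-1}$. The map $(v,\alpha)\mapsto v|\Phi_n|^2$, for $v>0$, is injective. In Fourier coordinates $(f_0,\dots,f_n)\in\mathbb R\times\mathbb C^n$, its Jacobian is
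$$v^{2n}\prod_k(1-|\alpha_k|^2)^{2k-1}.$$

*Proof.* Step $k$ creates the top coefficient $\alpha_k$. On coefficients $1,\dots,k-1$, it acts as the identity plus an antilinear map whose square is $|\alpha_k|^2$. That antilinear map has eigenvalues $\pm|\alpha_k|$, each $k-1$ times. This proves the first claim.

Injectivity is uniqueness of the minimum-phase factor. For the second Jacobian, consider the real-linear map
$$L_{k,\Phi}(P)=\big(2\operatorname{Re}(\bar\Phi P),\ \operatorname{Im}P(0)\big),\qquad\deg P\le k,$$
whose first component is a function on $|z|=1$. That component vanishes at $P=i\Phi$. So the determinant is unchanged if $\operatorname{Im}P(0)$ is replaced by any functional equal to 1 at $i\Phi$.

The map $\mathcal TQ=Q-\alpha_kQ^\#$ has determinant $(1-|\alpha_k|^2)^{k+1}$ and sends $i\Phi_{k-1}$ to $i\Phi_k$. Direct expansion gives
$$\operatorname{Re}(\bar\Phi_k\,\mathcal TQ)=(1-|\alpha_k|^2)\operatorname{Re}(\bar\Phi_{k-1}Q).$$
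The first component has real dimension $2k+1$, so
$$|\det L_{k,\Phi_k}|=(1-|\alpha_k|^2)^k\,|\det L_{k,\Phi_{k-1}}|=(1-|\alpha_k|^2)^k\,|\det L_{k-1,\Phi_{k-1}}|.$$
The second equality holds because the $k$th Fourier coefficient of $2\operatorname{Re}(\bar\Phi_{k-1}P)$ is the $k$th coefficient of $P$. Thus $|\det L_{n,\Phi_n}|=2\prod_k(1-|\alpha_k|^2)^k$.

Finally, $d(v|\Phi_n|^2)=2\operatorname{Re}(\bar\Phi_nP)$ with $P=\frac12\Phi_n\,dv+v\,d\Phi_n$. This substitution has Jacobian $v^{2n}/2$. Multiplying the three Jacobians gives the claim. ∎

### An explicit random modulation

Fix $\beta\in\{1,2\}$ and put $m_k=\beta(n+k)$. Choose the $\alpha_k$ independently, with densities $\frac{m_k}\pi(1-|\alpha|^2)^{m_k-1}$. Then
$$\mathbb E|\alpha_k|^2=\frac1{m_k+1},\qquad\mathbb E\log(1-|\alpha_k|^2)=-\frac1{m_k},\qquad h(\alpha_k)=\log\frac\pi{m_k}+1-\frac1{m_k}.$$

On $|z|=1$, rotation invariance shows that $|\Phi_n(z)|$ has the law of $\prod_k|1+\alpha_k|$. Hence
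$$R:=\mathbb E|\Phi_n(z)|^2\le\exp\sum_k1/m_k,\qquad\mathbb E|\Phi_n(z)|^4\le C.$$

Let $v$ be independent of $\alpha$, with $Rv$ uniform on $[1-1/M,1+1/M]$. Then $\mathbb E[v|\Phi_n(z)|^2]=1$, and
$$\begin{aligned}h(v,\alpha)+\mathbb E\log\Big(v^{\beta n}\prod_k(1-|\alpha_k|^2)^{\beta k-1}\Big)&\ge\sum_k\Big(\log\frac\pi{m_k}+1-\frac{\beta k+\beta n}{m_k}\Big)-O(\log M)\\&=n\log\frac{\pi e}{4\beta n}-O(\log M).\end{aligned}\tag{20}$$
The last step uses $\prod_km_k=\beta^n(2n)!/n!$ and Stirling's formula.

### The lower bound in Theorem 2(3)

Take $\beta=1$ and transmit the minimum-phase waveform $\sqrt v\,e^{i\vartheta}\Phi_n$, with $\vartheta$ uniform. Its coefficient vector $X$ is $\sqrt{Mv}\,e^{i\vartheta}$ times that of $\Phi_n$. By Lemma 6 and (20),
$$h(X)\ge n\log(\pi e/4)-O(\log M),\qquad\text{so}\qquad D(X)\le M\log4+O(\log M).$$
For large $M$ the field $Y$ is regular, so (19) applies. Inequality (11) completes the proof of Theorem 2. ∎

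### Proof of Theorem 3

Take $\beta=2$ and transmit the intensity $f=v|\Phi_n|^2$. Its $\nu=2n+1$ equispaced samples have squared norm $\nu(f_0^2+2\sum_{k\ge1}|f_k|^2)$. So the passage from coefficients to samples has Jacobian $\nu^{1/2}(2\nu)^n$. By Lemma 6 and (20), the samples have entropy
$$h\ge n\log(\pi e/2)-O(\log M).$$
The entropy power inequality gives
$$I(f;f+\tau W)\ge\frac\nu2\log\Big(1+\frac{e^{2h/\nu}}{2\pi e\tau^2}\Big)\ge M\log\Big(1+\frac1{4\tau^2}\Big)-o(M).$$
This proves the periodic statement.

On the real line, the noise is white with two-sided spectral density $\tau^2/2$, and capacity is the supremum of mutual information per unit time. Take independent copies $f^{(i)}$ of $f$. Let $K_\delta\ge0$ be the Fejér kernel with integral 1 and spectrum in $[-\delta,\delta]$. Transmit
$$F=\sum_i\big(K_\delta*\mathbf 1_{[iM,(i+1)M)}\big)\,f^{(i)}.$$
The windows are nonnegative and sum to 1. So $F\ge0$, its mean is 1, and its spectrum lies in $[-1-\delta,1+\delta]$.

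Since $\mathbb Ef(x)^2\le C$, the time-averaged mean square distance between $F$ and the plain concatenation of the blocks tends to 0 as $M\to\infty$. Let the receiver project each block onto the trigonometric polynomials of degree $n$.

We use the following consequence of [11, Corollary 4]. For two inputs in $\mathbb R^d$ of bounded power per coordinate, in white Gaussian noise of fixed variance, the mutual informations differ by at most a constant times $\sqrt d$ times their root mean square distance. Apply this to the projections of $F$ and of the concatenation, over any number of blocks. It shows that $F$ has information rate at least $\log(1+1/(4\tau^2))-o(1)$ as $M\to\infty$.

Finally, stretch time by the factor $1+\delta$ to restore the bandwidth, and let $\delta\to0$. ∎

## 9. What remains open

Theorem 1 identifies $\Delta$ as the exponential rate of the integrals (5). I have no closed form or sharp numerical bounds for it, and the constant $c$ given by the proof is very small. The capacity at finite $S$ and the exact constant in (2) also remain open.
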